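\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of mean Li-Yorke chaos]
{A short proof of mean Li-Yorke chaos in positive entropy actions
of bi-orderable amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Huang and Jin proved that, for an ergodic measure of positive entropy under an action of a countable
bi-orderable amenable group, the closure of almost every stable set contains a mean Li-Yorke Cantor set,
with a modulus independent of the point. We give a short proof which needs neither the Pinsker factor nor a
pointwise ergodic theorem. It reduces the problem to finding two points whose orbits are apart on average
and whose stable sets have the same closure.
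\end{abstract}

\maketitle

\section{Introduction}

Positive entropy says that a system has exponentially many distinguishable orbits, while Li-Yorke chaos and its
variants describe how two orbits approach and leave each other. Many results deduce behavior of the second kind
from the first.

For $\mathbb{Z}$-actions, positive entropy yields Li-Yorke chaos by Blanchard, Glasner, Kolyada and Maass \cite{BGKM},
asymptotic pairs by Blanchard, Host and Ruette \cite{BHR}, and mean Li-Yorke chaos by Downarowicz \cite{Dow}.
Huang, Li and Ye \cite{HLY} located mean Li-Yorke sets in the closures of stable sets.
For amenable groups, Li-Yorke chaos is due to Kerr and Li \cite{KL}. When the group is suitably ordered,
asymptotic pairs were found by Huang, Xu and Yi \cite{HXY} and by Bu{\l}atek, Kami\'nski and Szyma\'nski \cite{BKS},
and mean Li-Yorke sets by Huang and Jin \cite{HJ}.

The purpose of this paper is to give a simpler proof of the theorem of Huang and Jin. We begin with the notions in its statement.

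Let $G$ be a countably infinite discrete group with unit $e$. It is {\it amenable} if it has a {\it F{\o}lner sequence},
that is, non-empty finite sets $F_n\subset G$ with $|gF_n\Delta F_n|/|F_n|\to0$ for all $g\in G$. Since $G$ is infinite, this forces $|F_n|\to\infty$.
It is {\it bi-orderable} if it carries a total order $<$ preserved by left and right multiplication. The order is
determined by its {\it algebraic past} $\Phi=\{g:g<e\}$.
Following \cite{HJ}, we call $(G,\Phi,S,\mathcal{F})$ a {\it cba-group} when $\Phi$ is the past of such an order,
the set $S\subset G$ is infinite but has only finitely many elements below any given $g\in G$, and
$\mathcal{F}=\{F_n\}_{n=1}^\infty$ is a F{\o}lner sequence with $e\in F_1\subset F_2\subset\cdots\subset S$.

A {\it $G$-system} $(X,G)$ is an action of $G$ by homeomorphisms of a compact metric space $(X,\rho)$.
Two points $x,y$ are {\it $S$-asymptotic} if $\{s\in S:\rho(sx,sy)>\epsilon\}$ is finite for every $\epsilon>0$.
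This defines an equivalence relation $Asy_S(X,G)$, and the class $W_S(x,G)$ of $x$ is its {\it $S$-stable set}. Put
$$\rho_n(x,y)=\frac1{|F_n|}\sum_{g\in F_n}\rho(gx,gy),\qquad \overline\rho(x,y)=\limsup_{n\to\infty}\rho_n(x,y),$$
and for $\eta>0$ let
$$MLY_\eta(X,G)=\Big\{(x,y)\in X\times X:\ \liminf_{n\to\infty}\rho_n(x,y)=0,\ \ \overline\rho(x,y)\ge\eta\Big\}.$$
A {\it mean Li-Yorke set with modulus $\eta$} for $\mathcal F$ is a subset of $X$ all of whose pairs of distinct points lie in $MLY_\eta(X,G)$.

\medskip

The first assertion below is \cite[Theorem 1.1]{HJ}. The second is a by-product of our proof.

\begin{Theorem}\label{main}
Let $(G,\Phi,S,\mathcal{F})$ be a cba-group, $(X,G)$ a $G$-system, and $\mu$ an ergodic $G$-invariant Borel probability
measure on $X$ of positive entropy. There is $\eta>0$ such that, for $\mu$-a.e. $x\in X$, the set $\overline{W_S(x,G)}$
contains a Cantor set which is a mean Li-Yorke set with modulus $\eta$ for $\mathcal{F}$.

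Moreover, for $\mu$-a.e. $x$, every non-empty relatively open subset of $\overline{W_S(x,G)}$ contains such a Cantor set.
\end{Theorem}

The proof in \cite{HJ} takes place in the fibres of the Pinsker factor. Stable sets are shown to be dense in the supports of the fibre measures
by means of an excellent partition from \cite{HXY}, whose tail has to be identified with the Pinsker $\sigma$-algebra.
Almost all pairs in a fibre are then shown to be apart on average. This uses the ergodicity of the relatively independent square
over the Pinsker factor (see \cite[Lemma 4.3]{HXY}) and Lindenstrauss' pointwise ergodic theorem \cite{Lin}.
Later work keeps this framework. Liu, Xiao and Xu \cite{LXX} allow more general averaging sets, with a modulus depending on $x$.
They avoid the pointwise theorem, but use a mixing property over the Pinsker factor and quote the density of stable sets from \cite{HJ}.
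Liu's recent criterion \cite{Liu} for Li-Yorke chaos along sequences also rests on relative mixing.

Our starting point is that there is no need to separate almost all pairs in a fibre. One pair is enough.

\begin{Proposition}\label{two}
Let $(G,\Phi,S,\mathcal{F})$ be a cba-group and $(X,G)$ a $G$-system. Suppose that $x,y\in X$ satisfy
$$\overline{W_S(x,G)}=\overline{W_S(y,G)}\quad\text{and}\quad\overline\rho(x,y)\ge\eta>0.$$
Then every non-empty relatively open subset of $\overline{W_S(x,G)}$ contains a Cantor set which is a
mean Li-Yorke set with modulus $\eta$ for $\mathcal{F}$.
\end{Proposition}

To find $y$, we condition $\mu$ on the $\sigma$-algebra of sets which are unions of asymptotic classes, in the spirit of Hopf's
classical argument. The closure of the stable set is measurable with respect to this $\sigma$-algebra, so it is constant on
fibres and no density theorem is needed. The mean ergodic theorem on $X$ supplies the separation, provided that the fibres are
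not single points. That proviso follows from the mere existence of asymptotic pairs in each set of full measure, which we prove by a
telescoping sum of entropies. Thus the Pinsker $\sigma$-algebra, the identification of a tail, relative ergodicity or mixing, and the pointwise
theorem all drop out. We quote only textbook facts. The one we add to those behind \cite{HJ} is the measurability of projections of Borel sets.

\medskip

Section 2 lists these facts and proves Proposition \ref{two}. Section 3 proves Theorem \ref{main}.

\section{Preliminaries}

From now on we fix a cba-group $(G,\Phi,S,\mathcal{F})$, a $G$-system $(X,G)$, and an ergodic $G$-invariant
Borel probability measure $\mu$. We write $\mathcal{B}_X^\mu$ for the $\mu$-completion of the Borel $\sigma$-algebra.
For the next two results see \cite[Chapter 4]{KLbook} and \cite[Theorem 21.10]{Kec}, respectively.

\begin{Theorem}[Mean ergodic theorem]\label{met}
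If $f\in L^2(\mu)$, then $\frac1{|F_n|}\sum_{g\in F_n}f\circ g$ converges to $\int f\,d\mu$ in $L^2(\mu)$.
\end{Theorem}

\begin{Theorem}[Lusin]\label{lusin}
The projection to $X$ of a Borel subset of $X\times X$ belongs to $\mathcal{B}_X^\mu$.
\end{Theorem}

Let $\mathcal{C}$ be any sub-$\sigma$-algebra of $\mathcal{B}_X^\mu$. By the existence of regular conditional distributions
\cite[Theorem 6.3]{Kal}, there are Borel probability measures $\mu_x$ on $X$, defined for all $x\in X$, such that for each Borel set $B$ the function
$x\mapsto\mu_x(B)$ is a $\mathcal{C}$-measurable version of $\mathbb{E}_\mu(1_B|\mathcal{C})$. We stress that $\mathcal{C}$ is not completed here.
We call $\{\mu_x\}$ the {\it disintegration} of $\mu$ over $\mathcal{C}$. It has two standard properties.
\begin{itemize}
\item[(D1)] Let $A\in\mathcal{C}$, or let $\mu(A)=1$. Then for $\mu$-a.e. $x$, the equality $1_A(y)=1_A(x)$ holds for $\mu_x$-a.e. $y$.
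\item[(D2)] If $\mathcal{C}$ is $G$-invariant, then for $\mu$-a.e. $x$ we have $\mu_{gx}=g\mu_x$ for all $g\in G$.
\end{itemize}
For (D1), apply the definition to Borel sets $B\subset A$ and $B'\subset X\setminus A$ with $\mu(B\cup B')=1$.
For (D2), use $\mathbb{E}_\mu(f\circ g|\mathcal{C})=\mathbb{E}_\mu(f|\mathcal{C})\circ g$ for $f$ in a countable dense subset of $C(X)$.

All partitions below are finite and Borel. The conditional entropy of a partition $\alpha$ is
$$H(\alpha|\mathcal{C})=-\int\sum_{A\in\alpha}\mu_x(A)\log\mu_x(A)\,d\mu(x),$$
written $H(\alpha)$ when $\mathcal{C}$ is trivial. We use freely its chain rule, subadditivity, monotonicity and invariance under $G$,
together with the following consequence of the martingale theorem (see \cite[Chapter 14]{Gla}):
\begin{equation}\label{mart}
H(\alpha|\mathcal{C}_k)\longrightarrow H\Big(\alpha\Big|\bigvee_{j\ge1}\mathcal{C}_j\Big)\quad\text{if }\ \mathcal{C}_1\subset\mathcal{C}_2\subset\cdots.
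\end{equation}
For $E\subset G$, let $\alpha^E$ be the $\sigma$-algebra generated by the partitions $g^{-1}\alpha$, $g\in E$. It is identified with a partition when $E$ is finite.
Put $h(\alpha)=\lim_nH(\alpha^{F_n})/|F_n|$. This limit does not depend on the F{\o}lner sequence, and $\mu$ has {\it positive entropy} if $h(\alpha)>0$ for some $\alpha$.
We abbreviate $\alpha^{\{g:\,g>t\}}$ to $\alpha^{>t}$. Since $t^{-1}(\alpha^E)=\alpha^{Et}$ and $(t^{-1}\alpha)^E=\alpha^{tE}$,
the two-sided invariance of the order gives
\begin{equation}\label{shift}
t^{-1}(\alpha^{>e})=\alpha^{>t}=(t^{-1}\alpha)^{>e}.
\end{equation}

\medskip

We close this section with the proof of Proposition \ref{two}. As in \cite{BGKM,HLY,HJ}, the Cantor set comes from a category argument.
Its last paragraph is Mycielski's construction \cite{Myc}, included for completeness.

\begin{proof}[Proof of Proposition \ref{two}]
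Write $W=W_S(x,G)$ and $W'=W_S(y,G)$, and let $Y$ be their common closure. Each $\rho_n$ is a continuous pseudometric.
It tends to $0$ on $S$-asymptotic pairs, because $F_n\subset S$ and $|F_n|\to\infty$. Hence $\rho_n\to0$ on $W\times W$,
and by the triangle inequality $\overline\rho\ge\eta$ on $W\times W'$. In particular $W$ and $W'$ are disjoint. As both are dense in $Y$,
the space $Y$ has no isolated point. The open subsets
$$P_m=\bigcup_{n\ge m}\{\rho_n<1/m\},\qquad D_m=\bigcup_{n\ge m}\{\rho_n>\eta-1/m\}$$
of $Y\times Y$ contain $W\times W$ and $W\times W'$, respectively. So $O_m=P_m\cap D_m$ is a decreasing sequence of dense open
subsets of $Y\times Y$, and $\bigcap_mO_m\subset MLY_\eta(X,G)$.

Let $V_\emptyset\subset Y$ be non-empty and open. We define non-empty open sets $V_w\subset Y$ for binary words $w$ by induction on their length $m$.
For each $w$ of length $m-1$, choose $V_{w0}$ and $V_{w1}$ of diameter less than $1/m$, with disjoint closures contained in $V_w$.
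Then go through the ordered pairs of distinct words $w,w'$ of length $m$, each time shrinking the two sets so that $V_w\times V_{w'}\subset O_m$.
The set $K=\bigcap_m\bigcup_{|w|=m}V_w$ is a Cantor subset of $V_\emptyset$. A pair of distinct points of $K$ lies in $O_m$ for all large $m$, hence for all $m$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We prepare the proof with two lemmas. The first is the classical expression of entropy through an invariant order
(see \cite[Theorem 3.1]{HXY} and the references there). We recall the usual argument.

\begin{Lemma}\label{formula}
For every partition $\alpha$ and every $G$-invariant $\sigma$-algebra $\mathcal{C}\subset\mathcal{B}_X^\mu$,
$$\lim_{n\to\infty}\frac1{|F_n|}H(\alpha^{F_n}|\mathcal{C})=H(\alpha|\alpha^{>e}\vee\mathcal{C}).$$
In particular, $h(\alpha)=H(\alpha|\alpha^{>e})=h(t^{-1}\alpha)$ for all $t\in G$.
\end{Lemma}

\begin{proof}
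Let $L=H(\alpha|\alpha^{>e}\vee\mathcal{C})$, and note that $\Phi^{-1}=\{g:g>e\}$.
Apply the chain rule along $F_n$ in decreasing order, and translate the term of index $g$ by $g$. This gives
$$H(\alpha^{F_n}|\mathcal{C})=\sum_{g\in F_n}H\big(\alpha\,\big|\,\alpha^{F_ng^{-1}\cap\Phi^{-1}}\vee\mathcal{C}\big).$$
Every term lies between $L$ and $H(\alpha)$. Given $\epsilon>0$, by \eqref{mart} there is a finite $E\subset\Phi^{-1}$ with
$H(\alpha|\alpha^E\vee\mathcal{C})<L+\epsilon$. The terms with $Eg\subset F_n$ are less than $L+\epsilon$, and their proportion
tends to $1$ by the F{\o}lner property. So the limit is $L$. For the last assertion, take $\mathcal{C}$ trivial and use \eqref{shift}.
\end{proof}

Write $x\sim y$ if for every $\epsilon>0$ there is $t\in G$ such that $\rho(gx,gy)\le\epsilon$ for all $g>t$.
This is an equivalence relation. The order is right-invariant and each set $\{s\in S:s\le t\}$ is finite, so
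\begin{equation}\label{sim}
x\sim y\quad\Longrightarrow\quad gx\sim gy\ \text{ for all }g\in G,\quad\text{and}\quad W_S(x,G)=W_S(y,G).
\end{equation}

The second lemma is a form of the theorem on asymptotic pairs of \cite{BHR,HXY,BKS}. The device of joining far translates of finer and finer
partitions goes back to Rokhlin and Sinai \cite{RS}, and was applied to asymptotic pairs in \cite{BHR}. The choice of the translates below is related to
\cite[Proposition 3.1]{HXY}. We need only know that the resulting $\sigma$-algebra fails to determine the first partition, and this takes a single summation.

\begin{Lemma}\label{pairs}
If $\mu$ has positive entropy, then every set $X_0$ with $\mu(X_0)=1$ contains points $x\ne y$ with $x\sim y$.
\end{Lemma}

\begin{proof}
Take partitions $\alpha_1,\alpha_2,\dots$, each refining the previous one, with $h(\alpha_1)>0$ and $\operatorname{diam}\alpha_i\to0$.
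Put $h_i=h(\alpha_i)<\infty$ and $t_1=e$. Let $i\ge2$ and suppose that $t_{i-1}\in G$ has been chosen. By Lemma \ref{formula} with $\mathcal{C}=\alpha_{i-1}^G$,
$$H(\alpha_i|\alpha_i^{>e}\vee\alpha_{i-1}^G)\le\lim_{n\to\infty}\frac1{|F_n|}H(\alpha_i^{F_n}|\alpha_{i-1}^{F_n})=h_i-h_{i-1}.$$
By \eqref{mart}, we may replace $\alpha_{i-1}^G$ on the left by $\alpha_{i-1}^E$ for some finite $E\subset G$, at a cost of at most $2^{-i}h_1$.
Since $G$ has no largest element, there is $t_i$ with $gt_i>t_{i-1}$ for all $g\in E$. Translating by $t_i^{-1}$, we obtain
\begin{equation}\label{increment}
H\big(t_i^{-1}\alpha_i\,\big|\,\alpha_i^{>t_i}\vee\alpha_{i-1}^{>t_{i-1}}\big)\le h_i-h_{i-1}+2^{-i}h_1.
\end{equation}

Let $\beta_k=\bigvee_{i\le k}t_i^{-1}\alpha_i$ and $\mathcal{A}_k=\bigvee_{i\le k}\alpha_i^{>t_i}$, so that $\mathcal{A}_k=\beta_k^{>e}$ by \eqref{shift}.
Lemma \ref{formula} and \eqref{increment} give
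\begin{align*}
h_k=h(t_k^{-1}\alpha_k)\le h(\beta_k)=H(\beta_k|\mathcal{A}_k)
&\le H(\alpha_1|\mathcal{A}_k)+\sum_{i=2}^kH(t_i^{-1}\alpha_i|\mathcal{A}_k)\\
&\le H(\alpha_1|\mathcal{A}_k)+(h_k-h_1)+h_1/2.
\end{align*}
Thus $H(\alpha_1|\mathcal{A}_k)\ge h_1/2$ for all $k$. By \eqref{mart}, $H(\alpha_1|\mathcal{A})>0$ for $\mathcal{A}=\bigvee_k\mathcal{A}_k$.

Let $\{\nu_x\}$ be the disintegration of $\mu$ over $\mathcal{A}$. Since $H(\alpha_1|\mathcal{A})>0$, the measure $\nu_x$ differs from the point mass $\delta_x$ for a
set of $x$ of positive measure. By (D1), applied to countably many sets, for $\mu$-a.e. $x\in X_0$ the following holds for $\nu_x$-a.e. $y$:
the point $y$ is in $X_0$, and $gx$ and $gy$ lie in the same element of $\alpha_i$ whenever $i\ge1$ and $g>t_i$.
Every such $y$ satisfies $x\sim y$, and when $\nu_x\ne\delta_x$ we can take $y\ne x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
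Let
$$\mathcal{T}=\{A\in\mathcal{B}_X^\mu:\ A\text{ is a union of $\sim$-classes}\}.$$
This is a $\sigma$-algebra, and it is $G$-invariant by \eqref{sim}. Let $\{\mu_x\}$ be the disintegration of $\mu$ over $\mathcal{T}$, and put
$$\varphi(x)=\int\rho(x,y)\,d\mu_x(y),\qquad\eta=\int\varphi\,d\mu.$$
We check the hypotheses of Proposition \ref{two} in three steps.

\medskip

\noindent{\bf Step 1.} {\it The number $\eta$ is positive.}

If $\eta=0$, then $X_0=\{x:\mu_x=\delta_x\}$ has full measure. By Lemma \ref{pairs} it contains points $x\ne y$ with $x\sim y$.
But $\mathcal{T}$-measurable functions are constant on $\sim$-classes, so $\mu_x(B)=\mu_y(B)$ for every Borel set $B$.
This says that $\delta_x=\delta_y$, a contradiction.

\medskip

\noindent{\bf Step 2.} {\it For $\mu$-a.e. $x$, we have $\overline{W_S(y,G)}=\overline{W_S(x,G)}$ for $\mu_x$-a.e. $y$.}

The relation $Asy_S(X,G)$ is Borel, being the set on which a sequence of continuous functions tends to zero. For an open set $U\subset X$, the set
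$$A_U=\{x\in X:\ W_S(x,G)\cap U\ne\emptyset\}$$
is the projection of $Asy_S(X,G)\cap(X\times U)$ to the first coordinate. Hence $A_U\in\mathcal{T}$, by Theorem \ref{lusin} and \eqref{sim}.
Apply (D1) to $A_U$ for each $U$ in a countable base of $X$. For $\mu$-a.e. $x$ and $\mu_x$-a.e. $y$, the sets $W_S(x,G)$ and $W_S(y,G)$
then meet the same members of the base, so their closures agree.

\medskip

\noindent{\bf Step 3.} {\it For $\mu$-a.e. $x$, we have $\mu_x(\{y:\overline\rho(x,y)\ge\eta\})>0$.}

By (D2), for $\mu$-a.e. $x$ and every $g\in G$ we have $\varphi(gx)=\int\rho(gx,gy)\,d\mu_x(y)$. Therefore
$$\int\rho_n(x,y)\,d\mu_x(y)=\frac1{|F_n|}\sum_{g\in F_n}\varphi(gx).$$
By Theorem \ref{met} the right side tends to $\eta$ in $L^2(\mu)$, hence almost everywhere along a subsequence.
The functions $\rho_n$ are uniformly bounded, so Fatou's lemma gives
$$\int\overline\rho(x,y)\,d\mu_x(y)\ge\limsup_{n\to\infty}\int\rho_n(x,y)\,d\mu_x(y)\ge\eta$$
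for $\mu$-a.e. $x$. This would be impossible if $\overline\rho(x,y)<\eta$ for $\mu_x$-a.e. $y$.

\medskip

By Steps 2 and 3, for $\mu$-a.e. $x$ there is a point $y$ with $\overline{W_S(y,G)}=\overline{W_S(x,G)}$ and $\overline\rho(x,y)\ge\eta$.
Since $\eta>0$ by Step 1, Proposition \ref{two} yields both assertions of the theorem.
\end{proof}

\end{document}
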